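\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}

\title{Maximum Cliques in Geometric Scale-Free Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Geometric inhomogeneous random graphs (GIRGs) have super-polynomially many maximal cliques, so their largest clique cannot be found efficiently by enumeration. We show that it can nevertheless be found in polynomial time with high probability, in every fixed dimension and for every power-law exponent $\tau\in(2,3)$. The algorithm is exact and sees only the graph. It applies to threshold GIRGs with the maximum norm on the cube, and on the torus if the weights have a structural cutoff. Earlier exact algorithms rely on one-dimensional geometry and work for all weights and positions. We show that from dimension two on, the problem is NP-hard for worst-case weights and positions, so it is the randomness that makes it easy. The algorithm rests on a structure theorem: every maximum clique contains a constant number of vertices whose common neighborhood consists of two cliques and $O(\log n)$ further vertices.
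\end{abstract}

\section{Introduction}

Finding a largest clique is NP-hard, yet solvers routinely succeed on very large real-world networks~\cite{WB}. One way to understand this gap is to prove that the problem is easy on random graphs that resemble such networks in having a power-law degree distribution and high clustering. Two standard models of this kind are the hyperbolic random graph (HRG)~\cite{Kri} and the geometric inhomogeneous random graph (GIRG)~\cite{BKL}. In a GIRG, each vertex has a weight and a position in a $d$-dimensional space. The HRG roughly corresponds to $d=1$.

The simplest explanation would be that these graphs have few maximal cliques, so that one can list them all. Experiments support this~\cite{BF}, but asymptotically it is false. Yamaji~\cite{Yam} proved that HRGs have super-polynomially many maximal cliques. Bl\"asius, Katzmann and Stegehuis~\cite{BKS}, who set out to explain why clique enumeration is fast in practice, proved the same for GIRGs and for their non-geometric counterpart. This raises the question whether the maximum clique problem is tractable on GIRGs at all.

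For HRGs it is, for a reason that does not involve randomness: after guessing two vertices of the clique, the remaining candidates split into two cliques, and a bipartite matching finishes the job~\cite{BFK}. One-dimensional threshold GIRGs behave in the same way, because the heavier neighbors on either side of a vertex form a clique. In higher dimensions this splitting fails.

In this paper, we show that it is restored, up to a logarithmic number of vertices, around every \emph{maximum} clique of a \emph{random} instance. We consider threshold GIRGs (temperature $T=0$) with the maximum norm, either on the cube or on the torus with a cutoff for the weights. Our findings are as follows; Table~\ref{tab} compares them with earlier results.
\begin{itemize}
\item In every fixed dimension, a maximum clique can be found in polynomial time with high probability, without knowing weights or positions. All maximum cliques can be listed with polynomial delay (Corollary~\ref{cor:alg}).
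\item The reason is structural. Every maximum clique contains at most $8d+1$ vertices whose common neighborhood is the union of two cliques and $O(\log n)$ further vertices (Theorem~\ref{thm:main}).
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm can achieve this for all weights and positions once $d\ge2$ (Theorem~\ref{thm:hard}).
\end{itemize}
We do not settle the torus without a cutoff, positive temperatures, or other norms; see Section~\ref{sec:conc}.

\paragraph{Discussion and Related Work.}
The closest earlier results are the algorithm for HRGs by Bl\"asius, Friedrich and Krohmer~\cite{BFK}, and that of Oh and Oh~\cite{OO}, which is faster and does not need the coordinates. They build on algorithms for unit disk graphs by Clark, Colbourn and Johnson~\cite{CCJ} and by Raghavan and Spinrad~\cite{RS}. For power-law graphs without geometry, Janson, {\L}uczak and Norros~\cite{JLN} find a clique of $1-o(1)$ times the maximum size, and Friedrich and Krohmer~\cite{FK} give parameterized algorithms. For GIRGs, clique counts and the order of the clique number are studied in~\cite{MS,FGKS}. We are not aware of an earlier exact polynomial-time algorithm for GIRGs with $d\ge2$ and $\tau<3$. Another proposed explanation for fast solvers is that the clique number is close to the degeneracy~\cite{WB}, but in HRGs the two differ by a constant factor~\cite{BMRS}.

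Our algorithm combines known ingredients. Guessing a few vertices to obtain a co-bipartite graph goes back to~\cite{CCJ}, and small odd cycle transversals of the complement were used for disk graphs in~\cite{Bon}. The new part is the structure theorem. Its main step is a symmetrization that moves two coordinates of a clique slightly towards each other. This operation resembles the midpoint and translation inequalities of discrete convex analysis~\cite{Mur}. To control the random error we approximate convex curves by polygons at all scales, as in Dudley's entropy bound~\cite{Dud}.

\paragraph{Notation and setting.}
All model parameters are fixed, and the number $n$ of vertices tends to infinity. Implicit constants may depend on the parameters. \emph{With high probability} means with probability $1-o(1)$. For a vertex set $S$, we write $N[S]$ for the set of vertices that are equal or adjacent to each vertex of $S$. If $S$ is part of a clique $K$, then $K\subseteq N[S]$.

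\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllr}
\toprule
Model & Input & Maximum clique & Reference\\
\midrule
No geometry & random & $(1-o(1))$-approximation & \cite{JLN}\\
HRG, $T=0$ & worst case & polynomial & \cite{BFK,OO}\\
\midrule
GIRG, $T=0$, $d\ge2$ & worst case & NP-hard & Theorem~\ref{thm:hard}\\
GIRG, $T=0$, cube & random & polynomial & Corollary~\ref{cor:alg}\\
GIRG, $T=0$, torus with cutoff & random & polynomial & Corollary~\ref{cor:alg}\\
\bottomrule
\end{tabular}
\caption{The maximum clique problem in scale-free graph models with $\tau\in(2,3)$.}
\label{tab}
\end{table}

\section{Geometric Inhomogeneous Random Graphs (GIRG)}\label{sec:girg}

Fix $d\ge1$, $\tau\in(2,3)$ and $\mu>0$. Each of $n$ vertices independently draws a uniform position $x_v$ and, independently of it, a weight $w_v$ with $\mathbb P(w_v>w)=w^{1-\tau}$ for $w\ge1$. Two vertices are adjacent if and only if
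\[
\|x_u-x_v\|_\infty^d\le \frac{w_uw_v}{\mu n}.
\]
In the \emph{cube model}, the positions lie in $[0,1]^d$. In the \emph{cutoff model}, they lie on the torus $\mathbb R^d/\mathbb Z^d$, and the weights are conditioned to be at most $\bar w$. Here $\bar w$ is any function of $n$ with $n^\zeta\le\bar w\le3^{-d}\sqrt{\mu n}$ for a constant $\zeta>0$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds with high probability in the cube model and in the cutoff model. Every maximum clique has a subset $S$ of at most $8d+1$ vertices such that $N[S]$ is the union of two cliques and at most $C\log n$ further vertices.
\end{theorem}

We prove this in Section~\ref{sec:proof}. The algorithm follows directly.

\begin{corollary}\label{cor:alg}
In both models, there is a deterministic polynomial-time algorithm that receives only the graph and returns a maximum clique with high probability. Moreover, with high probability, all maximum cliques can be listed with polynomial delay.
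\end{corollary}
\begin{proof}
Given a graph and an integer $k$, the algorithm of Reed, Smith and Vetta~\cite{RSV} finds in time $2^{O(k)}n^{O(1)}$ a set of at most $k$ vertices whose removal makes the graph bipartite, or reports that there is none. For every set $S$ of at most $8d+1$ vertices, we run it with $k=\lfloor C\log n\rfloor$ on the complement of the subgraph induced by $N[S]$.

Suppose it returns a set $X$. For every clique $Y\subseteq X$, we compute a largest clique in $(N[S]\cap N[Y])\setminus X$ and add $Y$ to it. This is a maximum independent set problem in a bipartite graph, which is solved by a matching. We output the largest clique found. The running time is polynomial, and the output is optimal whenever the conclusion of Theorem~\ref{thm:main} holds.

By further restricting the candidate vertices, the same procedure decides whether some maximum clique contains a given set and avoids another. Branching on the vertices one at a time thus lists all maximum cliques with polynomial delay.
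\end{proof}

\subsection{Levels and Pivots}

We first rescale the two models to a common form. Each vertex gets a \emph{level} $r_v$. In the cube model, let $r_v=(w_v/\sqrt{\mu n})^{1/d}$. In the cutoff model, let $r_v=\frac12(w_v/\bar w)^{1/d}$ and stretch the torus to side length $\frac14(\mu n/\bar w^2)^{1/d}>2$. In both cases, $u$ and $v$ are adjacent if and only if their distance is at most $r_ur_v$. The possible levels form an interval $[o(1),r_{\max}]$, with $r_{\max}=\infty$ in the cube model and $r_{\max}=1/2$ in the cutoff model.

In the cutoff model, edges have length at most $1/4$. We can therefore fix $O(n)$ unit cubes, called \emph{cells}, such that each vertex lies in some cell together with all its neighbors. In the cube model there is a single cell. We identify each cell with $[0,1]^d$. Inside a cell,
\[
u\text{ and }v\text{ are adjacent}\iff |x_{u,i}-x_{v,i}|\le r_ur_v\quad\text{for all }i\in[d].
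\]
If the inequality fails for $i$, we say that $u$ and $v$ \emph{conflict in coordinate $i$}.

We view a vertex as the point $(x_v,r_v)$. For a set $F$ of such points in a cell, let $\#F$ be the number of vertices in $F$. Within the range of possible levels, its expectation is
\[
\nu(F)=m\int_F\beta r^{-\beta-1}\dd x\dd r,\qquad\text{where }\beta=d(\tau-1)\in(d,2d).
\]
Here $m\in\Theta(n^{(3-\tau)/2})$ in the cube model and $m\in\Theta(\bar w^{3-\tau})$ in the cutoff model. In both cases $n^{\Omega(1)}\le m\le O(\sqrt n)$.

Most of our computations use the following change of variables. Fix a coordinate $i$, a \emph{pivot} level $\rho>0$ and a \emph{center} $\xi$. For a point $(x,r)$, define
\begin{equation}\label{eq:ypq}
y=r-\rho,\qquad p=\xi+\rho r-\tfrac12\rho^2-x_i,\qquad q=x_i-\xi+\rho r-\tfrac12\rho^2 .
\end{equation}
Then $p+q=\rho^2+2\rho y$, and any two points $u,v$ satisfy
\begin{equation}\label{eq:id}
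r_ur_v-(x_{u,i}-x_{v,i})=p_u+q_v+y_uy_v .
\end{equation}
Think of $p$ and $q$ as the distances to the right and left side of the wedge $\{p\ge0,\ q\ge0\}$. By~\eqref{eq:id}, two points in the wedge can conflict in coordinate $i$ only if one lies below the pivot and the other above it. So within the wedge, the conflicts in one coordinate form a bipartite graph.

\subsection{Enumeration and Worst-Case Instances}

Two observations show that Corollary~\ref{cor:alg} does not hold for a simpler reason. First, the co-matching constructions of~\cite{Yam,BKS} adapt to our models, so enumeration does not work.

\begin{proposition}
In both models, there are $2^{\Omega((m/\log n)^{1/3})}$ maximal cliques with high probability.
\end{proposition}
\begin{proof}
Use~\eqref{eq:ypq} in one cell with $i=1$, $\rho=1/4$ and $\xi=1/2$. Restrict all other coordinates to $[0,1/20]$. Let $\theta=C'(\log n/m)^{1/3}$. For integers $1\le j\le1/(200\theta)$, let $Z_j$ be the set of points with
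\[
y\in[j\theta,(j+0.1)\theta]\quad\text{and}\quad y^2/2-p\in[\theta^2/20,\theta^2/10].
\]
Define $Z'_j$ in the same way with $-y$ and $q$ in place of $y$ and $p$. These sets have measure $\Omega(m\theta^3)$. If the constant $C'$ is large, all of them contain a vertex with high probability. Pick one from each.

For $u\in Z_j$ and $v\in Z'_l$, we have $p_u+q_v+y_uy_v=(y_u+y_v)^2/2-\eta$ with $\eta\in[\theta^2/10,\theta^2/5]$. This is negative exactly if $j=l$. There are no other conflicts, since $q\ge1/20$ on each $Z_j$, $p\ge1/20$ on each $Z'_j$, and $|y|\le1/100$ throughout. So the chosen vertices induce the complement of a matching with $\Omega(1/\theta)$ edges. Its $2^{\Omega(1/\theta)}$ maximal cliques extend to distinct maximal cliques of the whole graph.
\end{proof}

Secondly, the geometry alone does not help. The following is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:hard}
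Let $d\ge2$. Given points $x_v\in[0,1/2]^d$ and levels $r_v>0$, it is NP-hard to find a maximum clique in the graph that joins $u$ and $v$ whenever $\|x_u-x_v\|_\infty\le r_ur_v$.
\end{theorem}

\section{The Structure of Maximum Cliques}\label{sec:proof}

We prove Theorem~\ref{thm:main} as follows. In each coordinate $i$, a clique fits into a wedge with some pivot $\rho_i$. If all pivots were equal, the intersection of the wedges would split into two cliques, one below the pivot and one above. In general the pivots differ, and the instances of Theorem~\ref{thm:hard} exploit this.

Suppose the pivots of a maximum clique differ by $\Delta$. We will reshape the clique so that it gains $\Omega(m\Delta^3)$ vertices in expectation, while the random error is only $O(\sqrt{m\Delta\log n})$. Hence $m\Delta^5\in O(\log n)$. On the other hand, a vertex can spoil the bipartition only if its level lies between the pivots and it is within $O(\Delta^2)$ of the boundary in two coordinates. These conditions describe a set of measure $O(m\Delta^5)$, which is just small enough.

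\subsection{Counting Vertices in Regions}

Randomness enters only through the next two lemmas. The first lets us restrict attention to a bounded range of levels.

\begin{lemma}\label{lem:apriori}
There is a constant $\eps\in(0,1/4)$ such that, with high probability, every maximum clique $K$ satisfies the following in every cell that contains it.
\begin{enumerate}[(i)]
\item All vertices of $K$ have level at least $2\eps$.
\item For each $i\in[d]$, some $v\in K$ has $r_v\le1/\eps$ and $x_{v,i}>2\eps r_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
All counts below are binomial and $m\ge n^{\Omega(1)}$, so Chernoff bounds allow union bounds over all vertices and cells. The vertices with level in $[1/4,1/2]$ in a fixed cube of side $1/16$ form a clique. Hence $|K|\ge c_0m$ for a constant $c_0>0$.

Given that a vertex has level $r$, its expected number of neighbors of level at least $r$ is at most
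\[
\int_r^\infty(2rs)^d\,m\beta s^{-\beta-1}\dd s=\frac{2^d\beta}{\beta-d}\,m\,r^{2d-\beta}.
\]
As $\beta<2d$, there is a constant $\eps_0\in(0,1/2)$ such that every vertex of level below $\eps_0$ has at most $c_0m/2$ such neighbors. It is then not the lowest vertex of $K$.

Decreasing $\eps_0$, we may assume that at most $c_0m/3$ vertices of any cell have level above $1/\eps_0$. Next, choose a constant $\eps_1\in(0,1)$ such that, for each cell and each $i$, at most $c_0m/3$ vertices have level at least $\eps_0$ and $x_i\le\eps_1$. Then $K$ contains a vertex with $r_v\le1/\eps_0$ and $x_{v,i}>\eps_1$. The claim follows with $\eps=\eps_0\eps_1/2$.
\end{proof}

Let $\bar r=\min\{r_{\max},1/\eps\}$. In each cell, consider the box $\cB=[0,1]^d\times[\eps,\bar r]$. On $\cB$, the measure $\nu$ has density $\Theta(m)$. A \emph{constraint} is a set of one of the forms
\[
\{x_i\le h(r)\},\qquad\{x_i\ge h(r)\},\qquad\{r\le s\},\qquad\{r\ge s\},
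\]
where $h$ is $(1/\eps)$-Lipschitz and either convex or concave. It is \emph{linear} if $h$ is affine or if it involves only $r$. A subset of $\cB$ is \emph{simple} if it is a Boolean combination of at most $50d$ linear constraints.

\begin{lemma}\label{lem:simple}
There is a $\Lambda\in\Theta(\log n)$ such that, with high probability, every simple set $Q$ in every cell satisfies
\[
|\#Q-\nu(Q)|\le\sqrt{\Lambda\,\nu(Q)}+\Lambda .
\]
In particular, $\nu(Q)/2-2\Lambda\le\#Q\le2\nu(Q)+2\Lambda$.
\end{lemma}
\begin{proof}
Only a bounded range of coefficients is relevant. There are thus $n^{O(1)}$ simple sets whose coefficients are multiples of $1/n$. For these, the bound follows from Bernstein's inequality and a union bound. Rounding the coefficients of an arbitrary simple set changes it only inside $O(1)$ strips of width $O(1/n)$. The strips can be chosen as simple sets with rounded coefficients. They have measure $O(1)$ and so contain $O(\log n)$ vertices. This is absorbed by increasing $\Lambda$ by a constant factor.
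\end{proof}

From now on we assume the conclusions of both lemmas and that $n$ is large. The rest of the argument is deterministic. We first extend the estimate to curved sets. The point is that the error is small for thin sets.

\begin{lemma}\label{lem:curved}
Let $F\subseteq\cB$ be a Boolean combination of at most $20d$ constraints. If $\nu(F)\in O(tm)$ with $(\Lambda/m)^{2/3}\le t\le1$, then
\[
|\#F-\nu(F)|\in O\big(\sqrt{\Lambda m}\;t^{1/4}\big).
\]
\end{lemma}
\begin{proof}
Write $D(Z)=\#Z-\nu(Z)$. By Lemma~\ref{lem:simple} and the Cauchy--Schwarz inequality, a disjoint union $Z$ of $O(2^j)$ simple sets with $\nu(Z)\in O(m4^{-j})$ satisfies
\begin{equation}\label{eq:scale}
|D(Z)|\in O\big(\sqrt{\Lambda m2^{-j}}+\Lambda2^j\big).
\end{equation}
Choose integers $0\le j_0\le j_1$ with $2^{j_0}\in\Theta(t^{-1/2})$ and $2^{j_1}\in\Theta((m/\Lambda)^{1/3})$. For $j\le j_1$, the first term in~\eqref{eq:scale} dominates.

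Let $h_1,h_2,\dots$ be the functions that define $F$. Using right derivatives, the function $r+\sum_l|h_l'(r)-h_l'(\eps)|$ is increasing and bounded. Cutting $[\eps,\bar r]$ at its quantiles gives nested partitions, the $j$th of which has at most $2^j$ intervals. Each interval has length $O(2^{-j})$, and in its interior each $h_l'$ varies by $O(2^{-j})$. So the piecewise linear interpolant of $h_l$ on the $j$th partition differs from $h_l$ by $O(4^{-j})$. Let $F_j$ be defined like $F$, with these interpolants in place of the $h_l$.

Splitting by the intervals, we see that~\eqref{eq:scale} applies to $F_{j_0}$ with $j=j_0$. It also applies to $F_{j+1}\setminus F_j$ and $F_j\setminus F_{j+1}$ for $j_0\le j<j_1$. Finally, $F\mathbin\triangle F_{j_1}$ is contained in a set $Z$ as in~\eqref{eq:scale} with $j=j_1$, made of strips around the interpolants. Both $\nu(Z)$ and $\#Z$ are in $O(\sqrt{\Lambda m2^{-j_1}})$. Summing the geometric series gives $|D(F)|\in O(\sqrt{\Lambda m2^{-j_0}})$, as claimed.
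\end{proof}

\subsection{The Profile of a Maximum Clique}

Fix a maximum clique, one of its vertices $v_0$, and a cell that contains $v_0$ and all its neighbors. Let $K$ be the part of the clique that lies in $\cB$. By Lemma~\ref{lem:apriori}(i), the remaining vertices of the clique have level above $1/\eps$. Such vertices exist only in the cube model, where they are adjacent to each other and to all vertices in $\cB$. Hence $K$ is a maximum clique among the vertices in $\cB$.

A \emph{profile} is a family of functions $L_i,R_i\colon[\eps,\bar r]\to[0,1]$, for $i\in[d]$, such that
\begin{equation}\label{eq:profile}
R_i(r)-L_i(r')\le rr'\qquad\text{for all }r,r'.
\end{equation}
Its \emph{region} is the set of points $(x,r)\in\cB$ with $L_i(r)\le x_i\le R_i(r)$ for all $i$. The vertices in the region form a clique. With the \emph{widths} $\ell_i=R_i-L_i$, the region has measure
\[
m\int_\eps^{\bar r}\prod_{i=1}^d\max\{\ell_i(r),0\}\;\beta r^{-\beta-1}\dd r .
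\]
We associate a profile with $K$ by defining, for all $r\ge0$,
\[
L_i(r)=\max\Big\{0,\ \max_{v\in K}(x_{v,i}-r_vr)\Big\},\qquad R_i(r)=\min_{r'\ge0}\big(L_i(r')+rr'\big).
\]
Let $\cC$ be its region, and let the \emph{pivot} $\rho_i$ be the minimizer of $L_i(r)+r^2/2$.

\begin{lemma}\label{lem:profile}
The functions $L_i,R_i$ take values in $[0,1]$, are $(1/\eps)$-Lipschitz, and satisfy~\eqref{eq:profile} for all $r,r'\ge0$. Each $L_i$ is convex and non-increasing, and each $R_i$ is concave and non-decreasing. The vertices in $\cC$ are exactly those of $K$. Moreover,
\[
2\eps\le\rho_i\le\min\{\bar r,1\}\qquad\text{and}\qquad\ell_i(\rho_i)=\rho_i^2 .
\]
\end{lemma}
\begin{proof}
Convexity, monotonicity and~\eqref{eq:profile} are immediate, as is $0\le R_i\le L_i(0)\le1$. The slopes of $L_i$ lie in $[-\bar r,0]$. Since $L_i(r')=0$ for $r'\ge1/\eps$, the minimum defining $R_i$ is attained at some $r'\le1/\eps$. This gives the Lipschitz bounds.

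Let $v\in K$. As $K$ is a clique, $L_i(r_v)\le x_{v,i}$. By definition, $L_i(r')+r_vr'\ge x_{v,i}$ for all $r'$, so $R_i(r_v)\ge x_{v,i}$. Thus $K\subseteq\cC$. Since $K$ is maximum, $\cC$ contains no other vertex.

On $[0,2\eps]$, the function $L_i$ is positive by Lemma~\ref{lem:apriori}(ii), so its slope is at most $-2\eps$ by Lemma~\ref{lem:apriori}(i). Hence $2\eps\le\rho_i\le\bar r$. By the choice of $\rho_i$, the number $-\rho_i$ is a subgradient of $L_i$ at $\rho_i$. So $L_i(r')+\rho_ir'$ is minimal at $r'=\rho_i$, which means $\ell_i(\rho_i)=\rho_i^2$. In particular, $\rho_i\le1$.
\end{proof}

In coordinate $i$, we use the variables~\eqref{eq:ypq} with pivot $\rho_i$ and center $\xi_i=(L_i(\rho_i)+R_i(\rho_i))/2$. Let $f_i(y)$ be the value of $p$ at $x_i=R_i(\rho_i+y)$, and let $g_i(y)$ be the value of $q$ at $x_i=L_i(\rho_i+y)$. The $i$th condition for lying in $\cC$ then reads $p\ge f_i(y)$ and $q\ge g_i(y)$. Both functions are convex and vanish at $0$. By~\eqref{eq:id}, with $y=r-\rho_i$ and $y'=r'-\rho_i$, the \emph{slack} in~\eqref{eq:profile} is
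\begin{equation}\label{eq:slack}
\sigma_i(r,r'):=rr'-R_i(r)+L_i(r')=f_i(y)+g_i(y')+yy'\ \ge\ 0 .
\end{equation}
Setting $y'=0$ or $y=0$ shows that $f_i,g_i\ge0$. So $\cC$ lies in the wedge of each coordinate.

No other region contains more vertices than $\cC$. This gives our main tool. Let $\cC'$ be the region of another profile such that $\cC$ and $\cC'$ together are described by at most $20d$ constraints, and let $(\Lambda/m)^{2/3}\le t\le1$. Since $\#(\cC'\setminus\cC)\le\#(\cC\setminus\cC')$, Lemma~\ref{lem:curved} yields
\begin{equation}\label{eq:compare}
\nu(\cC\mathbin\triangle\cC')\in O(tm)\quad\Longrightarrow\quad\nu(\cC')-\nu(\cC)\le O\big(\sqrt{\Lambda m}\;t^{1/4}\big).
\end{equation}

Let $\rho_{\min}$ and $\rho_{\max}$ be the smallest and largest pivot, and let $\Delta=\rho_{\max}-\rho_{\min}$. If $\Delta>0$, we number the coordinates so that $\rho_1=\rho_{\min}$ and $\rho_2=\rho_{\max}$. We start with a crude bound.

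\begin{lemma}\label{lem:coarse}
We have $\Delta\in o(1)$.
\end{lemma}
\begin{proof}
Let $\Delta>0$. We have $\ell_2(\rho_2)=\rho_2^2$, whereas~\eqref{eq:slack} gives $\ell_1(\rho_2)\le\rho_2^2-\Delta^2$. Moreover, $\ell_j(\rho_2)\ge\ell_j(\rho_j)\ge4\eps^2$ for all $j$. By Lipschitz continuity, there is an interval of levels of length $\Omega(\Delta^2)$ just below $\rho_2$ on which $\ell_2-\ell_1\ge\Delta^2/2$ and all widths are at least $\eps^2$.

Replace both $L_1,L_2$ by their average, and both $R_1,R_2$ by theirs. The result is a profile. At levels where $\ell_1,\ell_2\ge0$, their product grows by $(\ell_2-\ell_1)^2/4$. At the other levels, $\cC$ is empty. So the measure grows by $\Omega(m\Delta^6)$. Now~\eqref{eq:compare} with $t=1$ gives $\Delta^6\in O(\sqrt{\Lambda/m})$.
\end{proof}

Let $a=\eps^3$ and $U_j=[L_j(\rho_{\min}-a),R_j(\rho_{\min}-a)]$. By Lemmas~\ref{lem:profile} and~\ref{lem:coarse} and monotonicity,
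\begin{equation}\label{eq:U}
|U_j|\ge\eps^2\qquad\text{and}\qquad U_j\subseteq[L_j(r),R_j(r)]\quad\text{for all }r\ge\rho_{\min}-a .
\end{equation}
Thus, near the pivots, the region $\cC$ is wide in every coordinate.

\subsection{Maximum Cliques Have No Corners}

Next we show that $\cC$ stays close to the sides of each wedge near the pivot. Otherwise one side would bend sharply. We could then cut off a few vertices there and add many more on the opposite side. Let $\theta_0=(\Lambda/m)^{1/3}$.

\begin{lemma}\label{lem:smooth}
There are constants $A\ge1$ and $\theta_1>0$ such that, for every $i\in[d]$,
\[
f_i(y),\,g_i(y)\le A\theta^2\qquad\text{whenever }|y|\le\theta\text{ and }\theta_0\le\theta\le\theta_1 .
\]
Moreover, $\bar r-\rho_i\in\Omega(1)$ and $L_i(\rho_i)\in\Omega(1)$.
\end{lemma}
\begin{proof}
By convexity, it suffices to consider $y=\pm\theta$. Let $A$ be a large constant, and let $\theta_0\le\theta\le a/A$. Suppose that $\rho_i+\theta>\bar r$ or $f_i(\theta)>A\theta^2$. Define
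\begin{align*}
Q^-&=\{|y|\le\theta,\ \ 0\le p\le A\theta^2\}\cap\cB,\\
Q^+&=\{-A\theta/2\le y\le-A\theta/4,\ \ -A\theta^2/4\le q<0,\ \ x_j\in U_j\text{ for }j\ne i\}.
\end{align*}
On $Q^+$ we have $x_i=L_i(\rho_i)-\rho_iy+q\ge0$, because $\theta\le\rho_i$. We also have $x_i<L_i(r)$, because $q<0\le g_i(y)$. So $Q^+$ is a subset of $\cB$ that is disjoint from $\cC$.

We claim that $K\setminus Q^-$ and the vertices in $Q^+$ together form a clique. By~\eqref{eq:U}, they have no conflicts in coordinates $j\ne i$. Two points of $Q^+$ differ in coordinate $i$ by at most $A\theta\le\eps^2$, so they do not conflict. Now let $u\in K\setminus Q^-$ and $v\in Q^+$. Since $x_{v,i}<L_i(r_v)\le R_i(r_v)$, we get $x_{v,i}-x_{u,i}\le r_ur_v$ from~\eqref{eq:profile}. By~\eqref{eq:id}, it remains to check that $p_u+q_v+y_uy_v\ge0$.
\begin{itemize}
\item If $y_u>\theta$, then $\rho_i+\theta\le\bar r$, so $f_i(\theta)>A\theta^2$. By convexity $p_u\ge A\theta y_u$, and the sum is at least $A\theta y_u/2-A\theta^2/4>0$.
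\item If $y_u<-\theta$, then $p_u\ge0$ and $y_uy_v\ge A\theta^2/4\ge-q_v$.
\item If $|y_u|\le\theta$, then $p_u>A\theta^2$ as $u\notin Q^-$, while $q_v+y_uy_v\ge-3A\theta^2/4$.
\end{itemize}
This proves the claim. Both sets are simple, with $\nu(Q^+)\in\Omega(A^2\theta^3m)$ and $\nu(Q^-)\in O(A\theta^3m)$, where the implicit constants do not depend on $A$. As $\theta^3m\ge\Lambda$, Lemma~\ref{lem:simple} gives $\#Q^+>\#Q^-$ for sufficiently large $A$. This contradicts the maximality of $K$.

Hence $\rho_i+\theta\le\bar r$ and $f_i(\theta)\le A\theta^2$ for all $\theta\in[\theta_0,a/A]$. We only used properties that are invariant under the reflection $x_i\mapsto1-x_i$, so the same bound holds for $g_i$. For $\theta^*=a/A$, we obtain
\[
0\le L_i(\rho_i+\theta^*)=L_i(\rho_i)-\rho_i\theta^*+g_i(\theta^*)\le L_i(\rho_i)-(\rho_i-a)\theta^*.
\]
Thus $L_i(\rho_i)\ge\eps\theta^*$, and symmetrically $R_i(\rho_i)\le1-\eps\theta^*$.

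Finally, let $\theta_1=\eps\theta^*/A$ and suppose that $f_i(-\theta)>A\theta^2$ for some $\theta\in[\theta_0,\theta_1]$. We repeat the exchange with the sign of $y$ reversed, so that $Q^+$ has $A\theta/4\le y\le A\theta/2$. This set still lies in $\cB$, since $y\le\theta^*$ and $x_i\ge L_i(\rho_i)-A\theta\ge0$ on it. The rest of the argument is unchanged, and reflection handles $g_i(-\theta)$.
\end{proof}

\subsection{The Pivots Agree}

We now sharpen Lemma~\ref{lem:coarse}. Averaging two coordinates with different pivots creates slack, which we can spend on widening the clique. A full average may move the boundary too far for~\eqref{eq:compare} to be useful. We therefore average fully only near the pivots, and move the boundary by at most $O(\Delta^2)$ everywhere.

\begin{lemma}\label{lem:fine}
We have $\Delta^5\in O(\Lambda/m)$.
\end{lemma}
\begin{proof}
We may assume $\Delta\ge\theta_0$. Let $\bar\rho=(\rho_1+\rho_2)/2$ and $B=4A+2$, and consider the intervals
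\[
J=[\bar\rho-B\Delta,\ \bar\rho+B\Delta],\qquad J'=[\bar\rho-\Delta/(8B),\ \bar\rho+\Delta/(8B)].
\]
They lie in $[\eps,\bar r]$ by Lemmas~\ref{lem:coarse} and~\ref{lem:smooth}. With $y=r-\rho_i$, we can write
\[
R_i(r)=\xi_i+\tfrac12r^2-\tfrac12y^2-f_i(y),\qquad L_i(r)=\xi_i-\tfrac12r^2+\tfrac12y^2+g_i(y).
\]
Let $\eta=\xi_2-\xi_1$. By Lemma~\ref{lem:smooth}, there is a $\delta\in O(\Delta^2)$ such that, on $J$, both $R_2-R_1$ and $L_2-L_1$ take values in $[\eta-\delta,\eta+\delta]$.

\emph{Symmetrization.} Let $\phi$ be the continuous function with $\phi(0)=0$ that has slope $1/2$ on $[\eta-\delta,\eta+\delta]$ and slope $0$ elsewhere. Note that $|\phi|\le\delta$. Define
\begin{align*}
R_1'&=R_1+\phi(R_2-R_1), & L_1'&=L_1+\phi(L_2-L_1),\\
R_2'&=R_2-\phi(R_2-R_1), & L_2'&=L_2-\phi(L_2-L_1),
\end{align*}
and keep the other coordinates. Each new function lies between the two corresponding old ones, so it takes values in $[0,1]$.

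Fix levels $r,r'$, and let $s=R_2(r)-R_1(r)$ and $s'=L_2(r')-L_1(r')$. Then $s-s'=\sigma_1-\sigma_2$, where the slacks are evaluated at $(r,r')$. Moreover, $\phi(s)-\phi(s')=\lambda(s-s')$ for some $\lambda\in[0,1/2]$. So the new slacks are
\begin{equation}\label{eq:mix}
\sigma_1'=(1-\lambda)\sigma_1+\lambda\sigma_2,\qquad\sigma_2'=\lambda\sigma_1+(1-\lambda)\sigma_2 .
\end{equation}
They are non-negative, so we have a profile. Taking $r=r'$ shows that the new widths $\ell_1',\ell_2'$ are convex combinations of $\ell_1,\ell_2$ with the same sum. If $\ell_1,\ell_2\ge0$, it follows that $\ell_1'\ell_2'\ge\ell_1\ell_2$. Thus the measure of the region does not decrease.

\emph{The new slack.} We claim that $\sigma_1'(r,r')\ge\Delta^2/8$ for all $r'\in J'$ and all $r$. If $r\in J$, then $s,s'\in[\eta-\delta,\eta+\delta]$, so we can take $\lambda=1/2$. Using~\eqref{eq:slack} and $f_i,g_i\ge0$,
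\[
\sigma_1'\ge\frac12\sum_{i=1}^2(r-\rho_i)(r'-\rho_i)=(r-\bar\rho)(r'-\bar\rho)+\frac{\Delta^2}4\ge\frac{\Delta^2}8 .
\]
If $r\notin J$, let $i\in\{1,2\}$, $y=r-\rho_i$ and $y'=r'-\rho_i$. Then $|y|\ge(B-1)\Delta$ and $|y'|\le\Delta$. Applying~\eqref{eq:slack} with $-2\Delta\operatorname{sgn}(y)$ in place of $y'$, together with Lemma~\ref{lem:smooth}, gives $f_i(y)\ge2\Delta|y|-4A\Delta^2$. Hence
\[
\sigma_i(r,r')\ge\Delta|y|-4A\Delta^2\ge\Delta^2,
\]
and the claim follows from~\eqref{eq:mix}.

\emph{Widening.} By the claim, we may decrease $L_1'$ by $\Delta^2/8$ on $J'$ without violating~\eqref{eq:profile}. The function stays non-negative, because $L_1,L_2\in\Omega(1)$ on $J'$ by Lemma~\ref{lem:smooth} and Lipschitz continuity. Let $\cC'$ be the region of the resulting profile. All widths are at least $\eps^2$ on $J'$ by~\eqref{eq:U}, so
\[
\nu(\cC')-\nu(\cC)\in\Omega(m\Delta^3).
\]
No boundary has moved by more than $O(\Delta^2)$, so $\nu(\cC\mathbin\triangle\cC')\in O(m\Delta^2)$.

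Up to an additive constant, $R_1'$ is the pointwise median of the three concave $(1/\eps)$-Lipschitz functions $R_1+(\eta-\delta)/2$, $(R_1+R_2)/2$ and $R_1+(\eta+\delta)/2$. The same holds for $R_2'$ with analogous functions, and for $L_1',L_2'$ with convex ones. So $\cC$ and $\cC'$ are described by at most $2d+17\le20d$ constraints. Now~\eqref{eq:compare} with $t=\Delta^2$ gives $m\Delta^3\in O(\sqrt{\Lambda m\Delta})$, as required.
\end{proof}

\subsection{Anchoring the Wedges}

It remains to replace the wedges, which the algorithm cannot see, by the neighborhoods of a few vertices. We pick vertices of $K$ close to the sides of each wedge, above and below the pivot.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta_2=\max\{\theta_0,\Delta\}$, so that $m\theta_2^5\in O(\Lambda)$ by Lemma~\ref{lem:fine}. For each coordinate $i$, each $\theta\in\{\theta_0,\theta_2\}$ and each sign, consider the simple set
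\[
\{\theta\le\pm y\le2\theta,\ \ 4A\theta^2\le p\le5A\theta^2,\ \ x_j\in U_j\text{ for }j\ne i\},
\]
and the corresponding set with $q$ in place of $p$. By Lemma~\ref{lem:smooth} and~\eqref{eq:U}, these $8d$ sets lie in $\cC$. Here we use that $p+q=\rho_i^2+o(1)$ on them. Their measure is $\Omega(A\theta^3m)$. Lemma~\ref{lem:smooth} remains true if $A$ is increased, so by Lemma~\ref{lem:simple} we may assume that each set contains a vertex. This vertex belongs to $K$. Let $S$ consist of $v_0$ and one vertex from each set. Then $N[S]$ lies in our cell.

Let $u\in N[S]$, and fix $i$ and $\theta\in\{\theta_0,\theta_2\}$. There is a vertex $b\in S$ with $q_b\le5A\theta^2$, $|y_b|\ge\theta$ and $y_uy_b\le0$. As $u$ and $b$ do not conflict,~\eqref{eq:id} gives $p_u\ge-q_b-y_uy_b$. Arguing in the same way for $q_u$, we get
\begin{equation}\label{eq:anchor}
p_u,\,q_u\ \ge\ \theta|y_u|-5A\theta^2 .
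\end{equation}

We remove two sets of vertices. Let $X_1$ contain the vertices that satisfy $|y|\le10A\theta_0$ and $|p|\le5A\theta_0^2$ in some coordinate. Let $X_2$ contain the vertices with level in $[\rho_{\min},\rho_{\max}]$ that satisfy $\min\{|p|,|q|\}\le5A\theta_2^2$ in two different coordinates. These conditions describe unions of $O(1)$ simple sets, of measure $O(m\theta_0^3)$ and $O(m\theta_2^5)$, respectively. By Lemma~\ref{lem:simple},
\[
|X_1|+|X_2|\in O(\Lambda)=O(\log n).
\]

Let $V'=N[S]\setminus(X_1\cup X_2)$. Suppose $u,v\in V'$ conflict in coordinate $i$, and name them so that $p_u+q_v+y_uy_v<0$. We make two observations.

First, \emph{$u$ and $v$ lie strictly on opposite sides of $\rho_i$.} Otherwise $y_uy_v\ge0$ and so $p_u+q_v<0$. Then~\eqref{eq:anchor} with $\theta=\theta_0$ gives $|p_u|\le5A\theta_0^2$ and $|y_u|\le10A\theta_0$, contradicting $u\notin X_1$.

Secondly, \emph{if $r_u\in[\rho_{\min},\rho_{\max}]$, then $|p_u|\le5A\theta_2^2$.} Indeed, in this case $|y_u|\le\theta_2$, and~\eqref{eq:anchor} with $\theta=\theta_2$ gives
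\[
-5A\theta_2^2\le p_u<-q_v+\theta_2|y_v|\le5A\theta_2^2 .
\]
Likewise, $r_v\in[\rho_{\min},\rho_{\max}]$ implies $|q_v|\le5A\theta_2^2$. As we removed $X_2$, a vertex of $V'$ with level between the pivots therefore has conflicts within $V'$ in at most one coordinate.

Now color each $u\in V'$ that has a conflict within $V'$, say in coordinate $i$, by the sign of $r_u-\rho_i$. Color the other vertices arbitrarily. This is well defined: outside $[\rho_{\min},\rho_{\max}]$ the sign does not depend on $i$, and inside there is only one choice of $i$. By the first observation, conflicting vertices get different colors. So both color classes are cliques, which proves the theorem.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conc}

We have shown that threshold GIRGs of any fixed dimension admit an exact polynomial-time algorithm for the maximum clique problem, on the cube and on the torus with a cutoff. This holds although these graphs have super-polynomially many maximal cliques and, for $d\ge2$, belong to a class on which the problem is NP-hard. The abundance of maximal cliques is therefore no obstacle to optimization. Hard instances use different pivots in different coordinates, and a clique in a random instance cannot afford that if it is to be maximum.

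Our result concerns the complexity class and not practical running time. The degree of the polynomial depends on the model parameters, and we made no attempt to reduce it. Beyond Lemma~\ref{lem:apriori}, the proof uses the power law only through upper and lower bounds on the density of the levels. It does rely on the symmetry between the coordinates.

Three cases remain open. On the torus without a cutoff, the vertices of level at least $1/\sqrt2$ form a clique that covers the whole ground space and lies in no wedge. We expect the maximum clique to be close to this one for $d\ge2$, in which case a different idea is needed. At positive temperature, the boundary of a clique is blurred, and we expect polynomially many exceptional vertices near the pivots. For the Euclidean norm, there is a pivot for every direction, and the conflicts no longer separate into finitely many bipartite graphs. We do not know whether any of these cases can be solved exactly in polynomial time.

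\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{app}

We first describe conflicts that can be realized in a single coordinate. Suppose the vertices have distinct levels in $[1,1.1]$ that are multiples of some $\delta\in(0,0.1]$. A \emph{chain} is a list of vertex pairs $(a_1,b_1),\dots,(a_k,b_k)$ in which the levels of the $a_j$ are non-decreasing, the levels of the $b_j$ are non-increasing, and no vertex occurs in both roles.

\begin{lemma}\label{lem:chain}
Given a chain, one can compute numbers $x(v)\in[-1,1]$ in polynomial time such that $|x(u)-x(v)|>r_ur_v$ holds exactly for the pairs of the chain.
\end{lemma}
\begin{proof}
Let $\alpha_j$ and $\gamma_j$ be the levels of $a_j$ and $b_j$. Let $\bar\alpha_j=(\alpha_j+\alpha_{j+1})/2$ and $\bar\gamma_j=(\gamma_j+\gamma_{j+1})/2$. Set $x(a_1)=-x(b_1)=\alpha_1\gamma_1/2$ and
\[
x(a_{j+1})=x(a_j)+(\alpha_{j+1}-\alpha_j)\bar\gamma_j,\qquad x(b_{j+1})=x(b_j)+(\gamma_j-\gamma_{j+1})\bar\alpha_j .
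\]
This is consistent for repeated vertices, and $x(a_j)-x(b_j)=\alpha_j\gamma_j$ by induction. For any $j$ and $l$, it follows that
\[
\alpha_j\gamma_l-x(a_j)+x(b_l)=\sum_{s=\min\{j,l\}}^{\max\{j,l\}-1}(\alpha_{s+1}-\alpha_s)\,|\gamma_l-\bar\gamma_s| .
\]
This sum is either $0$ or at least $\delta^2/2$. If it is $0$, move from index $l$ towards $j$ as long as the second vertex remains $b_l$, and let $s$ be the index reached. The first vertex does not change between $s$ and $j$, so $(a_j,b_l)=(a_s,b_s)$. Hence the sum vanishes exactly for the pairs of the chain.

Now add $\delta^2/4$ to the coordinate of every vertex that occurs as some $a_j$, and put all vertices outside the chain at $0$. Then the pairs of the chain are the only conflicts between an $a_j$ and a $b_l$. As $x(a_j)\in[1/2,3/4]$ and $x(b_l)\in[-3/4,-1/4]$, all other pairs are at distance less than $1$ and do not conflict.
\end{proof}

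\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the maximum independent set problem. Let $\Gamma$ be a graph with $M$ edges and no isolated vertices, and let $k=4M^2$. We use blocks of vertices that appear in the following order of increasing level:
\[
V(\Gamma),\ A_k,\ \dots,\ A_1,\ B,\ C_0,\ C_1,\ \dots,\ C_k .
\]
Here $|B|=|C_0|=M$ and $|A_s|=|C_s|=2M$ for $s\ge1$. We number the vertices in $V(\Gamma)$ and in each $A_s$ by decreasing level, and those in $B$ and in each $C_s$ by increasing level.

In coordinate $1$, we use the following pairs:
\begin{itemize}
\item $A_1[j]$ with $B[j]$, and $A_1[M+j]$ with $C_0[j]$, for $j\in[M]$;
\item $A_{s+1}[j]$ with $C_s[j]$, for $1\le s<k$ and $j\in[2M]$;
\item the $j$th vertex of $\Gamma$ with all vertices of the $j$th group of $C_k$, where $C_k$ is split into consecutive groups whose sizes are the degrees in $\Gamma$.
\end{itemize}
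Viewed as intervals of levels, these pairs are nested. Listing them from the outermost to the innermost, with the lower vertex first, gives a chain.

In coordinate $2$, we pair $B[M+1-j]$ with $C_0[j]$ for $j\in[M]$. We also pair $A_s[j]$ with $C_s[\pi_s(j)]$ for $s\in[k]$ and $j\in[2M]$, where $\pi_s$ is the identity or swaps two consecutive indices. Setting aside one of the two crossing pairs of each swap splits these pairs into two nested families. List the first family from the outside in, with the lower vertex first. Then list the second family from the inside out, with the higher vertex first. This is again a chain.

Realize both chains by Lemma~\ref{lem:chain}, and make all further coordinates constant. Replacing $x$ by $(x+1)/4$ and $r$ by $r/2$ preserves the graph and moves all points into $[0,1/2]^d$.

In the complement of this graph, each vertex of $\Gamma$ starts as many paths as its degree. Each path runs through $C_k,A_k,C_{k-1},\dots,A_1$ and has $2k$ edges. The path ending in $A_1[j]$ is joined to the one ending in $A_1[2M+1-j]$ by three edges through $B$ and $C_0$. Every permutation of $2M$ elements is a product of at most $k$ swaps of consecutive indices. So we can choose the $\pi_s$ such that the paths are joined according to the edges of $\Gamma$.

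The complement is then $\Gamma$ with every edge subdivided by $4k+2$ vertices. Subdividing an edge by two vertices increases the independence number by exactly one~\cite{Pol}. Hence the clique number of our graph exceeds the independence number of $\Gamma$ by exactly $(2k+1)M$.
\end{proof}

\end{document}
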